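# A short proof, and a correction, of the Kac–Liberati classification of unitary $W_\infty$-modules

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify and construct the unitary quasifinite highest weight modules over $W_\infty$ by an elementary argument. Diagonalizing one self-adjoint operator splits the generators into matrix units. Three norm computations then give the necessary conditions, and free bosons show that they are sufficient. No classification of unitary modules over a noncompact algebra is quoted. The main theorem of Kac and Liberati is false as printed, chiefly at integer exponents. We give counterexamples and prove both parts of the corrected theorem, with no restriction on the highest weight.

## 1. The theorem

### Setting

Let $D=t\,d/dt$. The Lie algebra $W_{1+\infty}$ is spanned by a central element $C$ and the elements $t^kf(D)$ of degree $k$, where $k\in\mathbb Z$ and $f\in\mathbb C[w]$. Its bracket is

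$$[t^kf(D),t^lg(D)]=t^{k+l}\big(f(D+l)g(D)-f(D)g(D+k)\big)+\delta_{k+l,0}\sum_{j=0}^{k-1}f(j-k)g(j)\,C. \tag{1}$$

The central term is written for $k\ge0$ and extended by antisymmetry.

The subalgebra $W=W_\infty$ is spanned by $C$ and the elements $L_k(f)=-t^kf(D)D$. Up to the central term,

$$[L_k(f),L_l(g)]=L_{k+l}\big((w+k)f(w)g(w+k)-(w+l)g(w)f(w+l)\big). \tag{2}$$

The elements of nonzero degree generate $W$. Indeed, the brackets $[L_1(1),L_{-1}(g)]$ give every $L_0(f)$, and $[L_2(1),L_{-2}(1)]=4L_0(1)-C$.

For a functional $\lambda$ on the degree zero part, $L(\lambda)$ is the irreducible highest weight module. Its highest weight vector $v$ is killed by the elements of positive degree. The module is *quasifinite* if its graded pieces are finite-dimensional. It is *unitary* if it has an inner product for which

$$L_k(f)^*=L_{-k}(\bar f(w-k)),\qquad C^*=C.$$

Put $c=\lambda(C)$ and write

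$$\lambda(L_0(e^{xw}))=\frac d{dx}\,\frac{\phi(x)}{e^x-1},\qquad \phi(0)=0 .$$

The formal series $\phi+c$ determines $\lambda$, and $\lambda$ determines $\phi+c$ up to a constant multiple of $e^x-1$. A *quasipolynomial* is a finite sum $\sum m_r(x)e^{rx}$ with polynomial coefficients. If $\phi+c$ has this form, the $r$ that occur are its *exponents* and the $m_r$ are their *multiplicities*.

For $0\le\alpha<1$, the algebra $W$ acts on $t^\alpha\mathbb C[t,t^{-1}]$, taken modulo constants if $\alpha=0$. This space has basis $t^r$, with $r\in\alpha+\mathbb Z$ and $r\neq0$. Let $e_{sr}$ be the matrix unit $t^r\mapsto t^s$, and let $J=\sum_{r>0}e_{rr}$.

Let $\widehat{\mathfrak{gl}}_\alpha\cong\widehat{\mathfrak{gl}}_\infty$ be the algebra of matrices with finitely many nonzero diagonals, centrally extended by the cocycle $\operatorname{tr}([J,A]B)$. Its anti-involution is $e_{sr}^*=(s/r)e_{rs}$. The standard lift $\hat\varphi_\alpha:W\to\widehat{\mathfrak{gl}}_\alpha$ of the action is determined by

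$$\hat\varphi_\alpha(L_k(f))=-\sum_{r\neq 0,-k} rf(r)\,e_{r+k,r}\qquad(k\ne0).$$

**Theorem 1.** (a) *The module $L(\lambda)$ is quasifinite and unitary if and only if*

$$\phi(x)+c=\sum_{r\in\mathbb R}m_re^{rx}+z\,x(e^x-1), \tag{3}$$

*where the sum is finite, $z$ and the $m_r$ are constants, and the following conditions hold.*

(i) *$z\ge0$, and $m_r\in\mathbb Z_{\ge0}$ for $r\notin[0,1]$.*

(ii) *For each $\alpha\in[0,1)$, the number $N_\alpha=-\sum_{r\in\alpha+\mathbb Z}m_r$ is an integer, and*
$$N_\alpha\ge p_\alpha+q_\alpha+\epsilon_\alpha .$$

*Here $p_\alpha$ is the maximum of $\lceil r\rceil-1$ over the exponents $r>1$ in $\alpha+\mathbb Z$, and $q_\alpha$ is the maximum of $\lceil -r\rceil$ over the exponents $r<0$ in $\alpha+\mathbb Z$. An empty maximum is $0$. We put $\epsilon_\alpha=1$ if $\alpha=0$ and $z>0$, and $\epsilon_\alpha=0$ otherwise.*

(b) *If $z=0$, such a module is a finite tensor product, over distinct $\alpha$, of unitary irreducible quasifinite highest weight $\widehat{\mathfrak{gl}}_\alpha$-modules, pulled back along the $\hat\varphi_\alpha$. If $z>0$, there is one further factor $\mathcal F_z$, the Fock space of one complex boson with zero mode $\sqrt z$.*

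The conditions involve $m_0$ and $m_1$ only through their sum, so they do not depend on the choice of $\phi$.

### Why the statement needs correcting

All references to [KL] are to its arXiv text; I have not compared the journal version. Theorem 6.12(a) there asserts that a nontrivial quasifinite $L(\lambda)$ is unitary exactly when:

1. All exponents are real.
2. The integer exponents have positive integer multiplicities.
3. In each nonintegral class $\alpha+\mathbb Z$ containing exponents, the multiplicities are integers, exactly one is negative, $N_\alpha>0$, and any two exponents differ by at most $N_\alpha$.

Theorem 6.12(b) is our part (b) without $\mathcal F_z$. Three changes are forced.

* **Condition 2 is wrong.** For $\phi=0$ we have $\|L_{-2}(1)v\|^2=-c\|v\|^2$. So $c=1$ satisfies conditions 1–3 but is not unitary. The anti-involution at $\alpha=0$ is noncompact, just as for $\alpha\neq0$, whereas [KL] treats it as compact.
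* **A continuous family is missing.** The unitary module $\mathcal F_z$ has $\phi+c=-1+zx(e^x-1)$. Its multiplicities are not constant, contrary to condition 2 and to [KL, Lemma 6.11].
* **The negative multiplicity in condition 3 must be $m_\alpha$.** For $\phi+c=-e^{3x/2}$, formula (5) below gives $\|L_{-1}(1)v\|^2=-\tfrac34\|v\|^2$. This proviso is implicit in [KL, Proposition 6.4].

With the last proviso, condition 3 is exactly our condition on a nonintegral class, whose extreme exponents are $\alpha+p_\alpha$ and $\alpha-q_\alpha$.

### Previous work and what is new

The only earlier treatment of the classification that I know is [KL], which follows the method of Kac and Radul [KR1] for $W_{1+\infty}$. It develops a theory of parabolic subalgebras, extends modules to operators with holomorphic symbols, and passes to infinite matrices over the rings $\mathbb C[u]/(u^{m+1})$. It then quotes the classification of unitary highest weight modules for $\mathfrak u(\infty,\infty)$ [Ol, KR2]. For the finite rank classification see [EHW, Ja], and see [PPST] for a more elementary proof of it.

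The new contributions are the corrected classification and a proof that needs none of this machinery. Besides linear algebra and basic highest weight theory, we use two textbook facts [GW] about the irreducible $\mathfrak{gl}_n$-module $F_\mu$ attached to a partition $\mu$.

* **Pieri's rule.** If $\mu+\varepsilon_i$ is a partition, then $F_{\mu+\varepsilon_i}$ occurs in $\mathbb C^n\otimes F_\mu$.
* **The Casimir eigenvalue.** The element $\sum e_{ij}e_{ji}$ acts on $F_\mu$ by $\chi(\mu)=\sum_i\mu_i(\mu_i+n+1-2i)$.

We also use that a highest weight module with an invariant inner product is irreducible. Indeed, a proper submodule is orthogonal to $v$, and hence to everything generated by $v$.

Several ideas are borrowed, although everything needed from them is proved here.

* The boson realization is due to Bakas and Kiritsis [BK]. The modules $\mathcal F_z$ appear in [Od] and [AFMO, §5]. The highest weight vectors of §5 are those of Kashiwara and Vergne [KV].
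* Section 2 streamlines arguments of [KR1, AFMO].
* A coefficient expansion related to that of §3, with derivatives and without unitarity, is used in [CCLS].
* In §4, splitting off an oscillator is standard for Jacobi groups (see [Su]). Step 2 is the first case of Parthasarathy's inequality (see [PPST]). Step 3 is the classical determinant computation behind the Wallach set [Wa].

## 2. Weights and quasifiniteness

Let $[w]_n=w(w-1)\cdots(w-n+1)$. Let $W^{(n)}$ be spanned by $C$ and the elements $t^kf(D)[D]_n$, so that $W=W^{(1)}$. In this section $n$ is arbitrary.

Given a weight $\lambda$ of $W^{(n)}$, put $\Delta(x)=-\lambda([D]_ne^{xD})$. Extend $\lambda$ in any way to the degree zero part of $W_{1+\infty}$, and put $\phi=-(e^x-1)\lambda(e^{xD})$. The extensions correspond exactly to the series $\phi$ with

$$\phi(0)=0,\qquad \Delta=[\partial]_n\frac{\phi}{e^x-1},\qquad\text{where }\partial=d/dx.$$

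Define a functional $\theta$ on $\mathbb C[w]$ by

$$\theta(h)=\lambda\big(h(D)-h(D+1)+h(0)C\big),\qquad\text{so that}\qquad\theta(e^{xw})=\phi(x)+c. \tag{4}$$

By (1) and telescoping, for $k\ge1$ we have

$$\lambda([t^kf(D),t^{-k}g(D)])=\sum_{j=0}^{k-1}\theta(h(w+j)),\qquad h(w)=f(w-k)g(w). \tag{5}$$

Only (4) and (5) are needed for Theorem 1. They also give the other classification in [KL], its Theorem 4.2.

**Proposition 2.** *For $W^{(n)}$, the following are equivalent: $L(\lambda)$ is quasifinite; $\phi$ is a quasipolynomial; $n\Delta+((e^x-1)\Delta)'$ is a quasipolynomial.*

*Proof.* A series is a quasipolynomial exactly when it is killed by a nonzero polynomial in $\partial$. Since $e^x[\partial]_n=[\partial-1]_ne^x$, we have $n\Delta+((e^x-1)\Delta)'=[\partial]_{n+1}\phi$. So the last two conditions are equivalent. By (4), they say that $\theta$ kills a nonzero ideal.

If $L(\lambda)$ is quasifinite, some nonzero $t^{-1}g(D)\in W^{(n)}$ kills $v$. By (5), $\theta$ kills the ideal generated by $[w-1]_n\,g(w)$.

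Conversely, suppose $\theta$ kills the ideal $(b)\neq0$. We may assume that $[w]_n$ divides $b$. Put

$$I_k=t^{-k}\,b(D)b(D-1)\cdots b(D-k+1)\,\mathbb C[D].$$

Let $a$ have degree $j>0$. If $j<k$, then $[a,I_k]\subset I_{k-j}$ by (1). If $j=k$, then $\lambda([a,I_k])=0$ by (5). If $j>k$, then $aI_kv=0$ by degree. By induction on $k$, the space $I_kv$ is killed by all elements of positive degree, and so vanishes in $L(\lambda)$.

Each $I_k$ has finite codimension in the degree $-k$ part. The Poincaré–Birkhoff–Witt theorem, with bases of the $I_k$ ordered last, now gives quasifiniteness. ∎

## 3. Splitting the generators into matrix units

A *class* is a coset $\alpha+\mathbb Z\subset\mathbb R$. In a double index $rs$, the numbers $r$ and $s$ always lie in the same class.

Let $V=\bigoplus_{j\le0}V_j$ be an orthogonal sum of finite-dimensional inner product spaces, with $V_0=\mathbb Cv$ and $\|v\|=1$. Suppose that operators $X_{rs}$ of degree $s-r$ generate $V$ from $v$ and satisfy

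$$X_{rs}^*=X_{sr},\qquad [X_{rs},X_{r's'}]=s\,\delta_{sr'}X_{rs'}-r\,\delta_{rs'}X_{r's}. \tag{6}$$

Then $X_{rs}v=0$ for $r<s$, and $X_{rr}v=y_rv$ with $y_r$ real. Put $Y_{rs}=X_{rs}-\delta_{rs}y_r$. We call these data a *system* if, in addition:

* for fixed $j$ and $k$, only finitely many $Y_{r,r+k}$ are nonzero on $V_j$;
* in each class, $y_r=0$ for $r\gg0$.

In terms of the $Y_{rs}$, the commutation relation reads

$$[Y_{rs},Y_{r's'}]=s\,\delta_{sr'}Y_{rs'}-r\,\delta_{rs'}Y_{r's}+\delta_{sr'}\delta_{rs'}\,\kappa_{rs}, \tag{7}$$

with $\kappa_{rs}=sy_r-ry_s$. Put $\beta_r=y_r/r$ for $r\ne0$ and $\beta_0=0$, and define

$$m_r=\beta_{r-1}-\beta_r,\qquad z=y_0. \tag{8}$$

For $r\neq0,1$ we have $\|Y_{r,r-1}v\|^2=\kappa_{r-1,r}=r(r-1)m_r$. So almost all $m_r$ vanish, and (3) defines a real weight $\lambda$ of $W$.

**Proposition 3.** *For every system, the formulas*

$$L_k(f)=\sum_rf(r)\,Y_{r,r+k}+\delta_{k0}\,\lambda(L_0(f)),\qquad C=c \tag{9}$$

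*make $V$ the unitary quasifinite module $L(\lambda)$. Every unitary quasifinite $L(\lambda)$ arises in this way.*

*Proof.* All sums below are finite on each $V_j$. Since polynomials take arbitrary values on finite sets, we may compare coefficients of $f(r)$, or of $f(r)g(r')$, in such sums.

**From a system to a module.** By (7), the operators (9) satisfy the relations of $W$ provided that, for $k\geq1$,

$$\lambda([L_k(f),L_{-k}(g)])=\sum_rf(r)g(r+k)\big((r+k)y_r-ry_{r+k}\big).$$

By (3) and (4), $\theta(h)=\sum m_rh(r)+z(h'(1)-h'(0))$. Apply (5) with $h=w(w-k)f(w-k)g(w)$. The left side becomes

$$\sum_r(\beta_r-\beta_{r+k})\,h(r+k)+z\big(h'(k)-h'(0)\big).$$

The sum gives all terms on the right except the two containing $y_0$. Those two are $kzf(0)g(k)=zh'(k)$ and $kzf(-k)g(0)=-zh'(0)$.

So $V$ is a $W$-module. It is unitary by (6), and interpolation shows that $v$ generates it. Hence $V\cong L(\lambda)$.

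**From a module to a system.** Let $V=L(\lambda)$ be unitary and quasifinite. Its graded pieces are orthogonal, being the eigenspaces of $L_0(1)$. The operator $H=L_0(w)$ is self-adjoint, and (2) gives

$$[H,L_k(f)]=-L_k\big((2kw+k^2)f\big).$$

For $k\ne0$, consider $S=-(\operatorname{ad}H+k^2)/2k$ on $\operatorname{Hom}(V_j,V_{j+k})$. It is diagonalizable with real eigenvalues, and $L_k(f)=f(S)L_k(1)$. Define $Y_{r,r+k}$ on each $V_j$ as the component of $L_k(1)$ of eigenvalue $r$. This gives (9) for $k\neq0$.

Comparing coefficients in (2) gives

$$[L_0(f),Y_{rs}]=(rf(r)-sf(s))Y_{rs}.$$

Each $V_j$ has a basis of vectors $Y_{r_1s_1}\cdots Y_{r_ns_n}v$. On such a vector, $L_0(f)-\lambda(L_0(f))$ acts by $\sum_i(r_if(r_i)-s_if(s_i))$. Collecting the coefficient of $f(r)$ defines $Y_{rr}$, with $Y_{rr}v=0$. Now (9) holds for $k=0$ as well.

Taking adjoints in (9) gives $Y_{rs}^*=Y_{sr}$. Substitute (9) into the bracket of $W$, evaluate the scalar term by pairing with $v$, and compare coefficients. We obtain

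$$[Y_{rs},Y_{r's'}]=s\,\delta_{sr'}Y_{rs'}-r\,\delta_{rs'}Y_{r's}+\langle[Y_{rs},Y_{r's'}]v,v\rangle .$$

The last term vanishes unless $r\neq s$ and the commutator preserves both the degree and the $H$-eigenvalue. These conditions say that $r-s=s'-r'\neq0$ and $r^2-s^2=s'^2-r'^2$, which force $(r',s')=(s,r)$. Thus (7) holds with the real antisymmetric constants $\kappa_{rs}=\|Y_{sr}v\|^2-\|Y_{rs}v\|^2$.

For distinct $r,s,u$ in one class, the Jacobi identity for $Y_{rs},Y_{su},Y_{ur}$, applied to $v$, gives

$$u\,\kappa_{rs}=s\,\kappa_{ru}-r\,\kappa_{su}.$$

This holds trivially when two indices coincide. In each class choose $u>0$ so large that $\kappa_{r,r+1}=0$ for $r\ge u$, and put $y_r=\kappa_{ru}/u$. Then $\kappa_{rs}=sy_r-ry_s$. Since $y_u=0$, it follows that $y_r=0$ for all $r\geq u$.

So the operators $X_{rs}=Y_{rs}+\delta_{rs}y_r$ form a system. Its $W$-action agrees with the given one in nonzero degrees, and therefore everywhere. ∎

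Fix a class $\alpha+\mathbb Z$. List its positive elements as $r_1<r_2<\cdots$ and its negative elements as $s_1>s_2>\cdots$. Since $\beta_r$ is constant for $r\ll0$, we can write uniquely

$$y_{r_i}=r_i\,\mu_i,\qquad y_{s_j}=|s_j|\,(N+\nu_j), \tag{10}$$

where $N$ is real and the real sequences $\mu,\nu$ are eventually zero. By (8),

$$m_{r_{i+1}}=\mu_i-\mu_{i+1},\qquad m_{s_j}=\nu_j-\nu_{j+1},\qquad N_\alpha=N\qquad(i,j\ge1).$$

The points $r_{i+1}$ and $s_j$ are exactly the points of the class outside $[0,1]$. The displayed numbers also determine $m_\alpha$ if $\alpha\neq0$, and $m_0+m_1$ if $\alpha=0$. So the weights (3) with $z$ and these numbers real correspond bijectively to the data $z$ and $(N,\mu,\nu)_\alpha$, with almost all triples zero.

Conditions (i) and (ii) now become:

> $(\ast)$ We have $z\ge0$. In each class, $\mu$ and $\nu$ are partitions, with $p$ and $q$ nonzero parts respectively, and $N$ is an integer with $N\ge p+q+\epsilon_\alpha$.

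To prove Theorem 1(a), it remains to show that every system satisfies $(\ast)$, and that all such data come from a system.

## 4. Necessity

First, $z=\|X_{10}v\|^2\ge0$. Fix a class.

**Removing the zero mode.** Suppose that the class is $\mathbb Z$ and $z>0$. By (6), $X_{00}$ is central, so it equals $z$ on $V$. For $r\ne0$ put $a_r=X_{r0}/\sqrt z$. Then

$$[a_s^*,a_r]=r\,\delta_{rs},\qquad [a_r,a_s]=0. \tag{11}$$

These relations imply that the products $a_ra_s^*$ satisfy (6). For $r,s\neq0$, the operators $X_{rs}$ and $a_ra_s^*$ have the same commutators with every $a_u$ and $a_u^*$. Hence the differences

$$X'_{rs}=X_{rs}-a_ra_s^*$$

commute with all $a_u,a_u^*$, and so they satisfy (6) too.

The vector $a_ra_r^*v$ is $0$ for $r>0$ and $|r|v$ for $r<0$. Thus passing to $X'$ preserves $\mu,\nu$ and replaces $N$ by $N-1$. It therefore suffices in every case to prove $(\ast)$ with $\epsilon_\alpha=0$, using only operators with nonzero indices.

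Normalize these operators as

$$A_{ij}=\frac{X_{r_ir_j}}{\sqrt{r_ir_j}},\qquad B_{ij}=\frac{X_{s_js_i}}{\sqrt{s_is_j}}-N\delta_{ij},\qquad Z_{ij}=\frac{X_{r_is_j}}{\sqrt{r_i|s_j|}} .$$

By (6), the $A_{ij}$ and the $B_{ij}$ are two mutually commuting families, each with the commutation relations of matrix units. They satisfy $A_{ij}^*=A_{ji}$ and $B_{ij}^*=B_{ji}$, and $v$ is a highest weight vector of weight $(\mu,\nu)$. The $Z_{ij}$ commute with each other, $Z_{ij}^*v=0$, and

$$\begin{gathered}{}[A_{ij},Z_{kl}]=\delta_{jk}Z_{il},\qquad [B_{ij},Z_{kl}]=\delta_{jl}Z_{ki},\\ [Z_{ij}^*,Z_{kl}]=N\delta_{ik}\delta_{jl}+\delta_{jl}A_{ki}+\delta_{ik}B_{lj}.\end{gathered} \tag{12}$$

**Step 1: $\mu$ and $\nu$ are partitions.** Put $m=\mu_i-\mu_{i+1}$. The usual $\mathfrak{sl}_2$ computation gives

$$\|A_{i+1,i}^{\,d}v\|^2=d!\;m(m-1)\cdots(m-d+1).$$

This is nonnegative for all $d$ only if $m\in\mathbb Z_{\ge0}$. The same applies to $\nu$.

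**Step 2: $N\ge p+q$.** Take $n>\max(p,q)$. The $A_{ij},B_{ij}$ with $i,j\le n$ generate from $v$ a highest weight module $F$ over $\mathfrak{gl}_n\oplus\mathfrak{gl}_n$. It has an invariant inner product, so $F\cong F_\mu\otimes F_\nu$. The $Z_{ij}^*$ kill $F$, because they kill $v$ and their span is normalized by the $A$'s and $B$'s.

Consider the map

$$\mathbb C^n\otimes\mathbb C^n\otimes F\to V,\qquad e_k\otimes e_l\otimes\eta\mapsto Z_{kl}\eta .$$

By (12), its Gram operator is $N+\Omega_A+\Omega_B$. Here $\Omega_A=\sum e_{ik}\otimes A_{ki}$ acts on $\mathbb C^n\otimes F_\mu$, and $\Omega_B=\sum e_{jl}\otimes B_{lj}$ acts on the other factor $\mathbb C^n\otimes F_\nu$.

On the Pieri component $F_{\mu+\varepsilon_{p+1}}$, the operator $\Omega_A$ equals

$$\tfrac12\big(\chi(\mu+\varepsilon_{p+1})-\chi(\mu)-\chi(\varepsilon_1)\big)=-p .$$

Likewise $\Omega_B$ has the eigenvalue $-q$. A Gram operator is positive semidefinite, so $N-p-q\ge0$.

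**Step 3: $N$ is an integer.** In this step all indices are greater than $n$. Then $A_{ij}v=0$: this is clear for $i\le j$, and for $i>j$ we have $\|A_{ij}v\|^2=\mu_j-\mu_i=0$. Likewise $B_{ij}v=0$.

Let $Q$ be a polynomial in the $Z_{kl}$, and let $\partial_{kl}$ denote the formal partial derivatives. Commuting $Z_{ij}^*$ to the right by (12) gives

$$Z_{ij}^*\,Qv=\Big(N\partial_{ij}Q+\sum_{k,l}Z_{kl}\,\partial_{kj}\partial_{il}Q\Big)v .$$

Take $Q_d=\det(Z_{ij})_{n<i,j\le n+d}$, with $Q_0=1$. A determinant satisfies $\partial_{kj}\partial_{il}Q_d=-\partial_{kl}\partial_{ij}Q_d$. So Euler's identity for homogeneous polynomials gives

$$Z_{ij}^*Q_dv=(N-d+1)(\partial_{ij}Q_d)v.$$

Pair this with $(\partial_{ij}Q_d)v$, sum over $i,j$, and use Euler's identity again:

$$d\,\|Q_dv\|^2=(N-d+1)\sum_{i,j}\|(\partial_{ij}Q_d)v\|^2 .$$

The sum on the right contains $\|Q_{d-1}v\|^2$. If $N$ were not an integer, induction would give $Q_dv\ne0$ and $N>d-1$ for every $d\geq1$. This is impossible, and $(\ast)$ is proved.

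## 5. Sufficiency and realization

Let data satisfying $(\ast)$ be given.

**One class.** Put $M=N_\alpha-\epsilon_\alpha$, so that $M\ge p+q$. Take the polynomial ring in the variables $\xi_r^\gamma$, where $r\in\alpha+\mathbb Z$, $r\neq0$ and $1\le\gamma\le M$. Give it the Fock inner product, in which monomials are orthogonal and $(\xi_r^\gamma)^*=|r|\,\partial/\partial\xi_r^\gamma$. Set

$$a_r^\gamma=\begin{cases}\xi_r^\gamma,&r>0,\\ 0,&r=0,\\ |r|\,\partial/\partial\xi_r^\gamma,&r<0,\end{cases}\qquad\qquad X_{rs}=\sum_{\gamma=1}^Ma_r^\gamma\,(a_s^\gamma)^* .$$

Let the $X_{rs}$ of all other classes be zero. For each $\gamma$ the relations (11) hold, so the $X_{rs}$ satisfy (6).

Let $v$ be the unit vector proportional to

$$\prod_{i=1}^p\Big(\det(\xi_{r_k}^{\gamma})_{k,\gamma\le i}\Big)^{\mu_i-\mu_{i+1}}\ \prod_{j=1}^q\Big(\det(\xi_{s_k}^{\,p+\gamma})_{k,\gamma\le j}\Big)^{\nu_j-\nu_{j+1}} .$$

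We check that $X_{rs}v=0$ for $r<s$.

* If $r$ and $s$ have the same sign, $X_{rs}$ is a derivation that replaces a row of a determinant by a multiple of an earlier row. It therefore kills each determinant.
* If $r<0<s$, each term differentiates in a variable of positive index and a variable of negative index with the same superscript. In $v$, these two kinds of variables have disjoint sets of superscripts.
* If $r$ or $s$ is zero, then $X_{rs}=0$.

Counting degrees shows that $X_{rr}v=y_rv$, with $y_r$ given by (10) with $M$ in place of $N$.

Let $V^\alpha$ be the space generated from $v$ by the $X_{rs}$. By the Poincaré–Birkhoff–Witt theorem, those with $r>s$ suffice. Give $\xi_r^\gamma$ the energy $|r|$. Then $X_{rs}$ raises energy by $r-s$, and there are finitely many monomials of each energy. For fixed $k$ and large $|r|$, each term of $Y_{r,r+k}$ first differentiates in a variable of large index, so it kills any given polynomial. Hence $V^\alpha$ is a system.

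**The zero mode.** If $z>0$, let $\mathcal F_z$ be the whole polynomial ring for $\alpha=0$ and $M=1$, with $v=1$, but now put $a_0=\sqrt z$. The relations (11) still hold. The operators $X_{r0}=\sqrt z\,a_r$ and their adjoints generate the ring from $1$. So $\mathcal F_z$ is a system, with $y_0=z$, $N=1$ and $\mu=\nu=0$.

**The tensor product.** Form the tensor product of the finitely many nontrivial $V^\alpha$, together with $\mathcal F_z$ if $z>0$. Let the $X_{rs}$ act by the Leibniz rule. The numbers $y_r$ add, and so take the prescribed values.

The product of the vectors $v$ is cyclic. Indeed, different classes act on different factors. If $z>0$, the operators $X_{r0}$ and $X_{0s}$ give $a_r$ and $a_s^*$ acting on $\mathcal F_z$ alone, and then $X_{rs}-a_ra_s^*$ gives the action on $V^0$ alone.

Thus the tensor product is a system with the given data. This proves Theorem 1(a).

**Proof of Theorem 1(b).** By Proposition 3, $L(\lambda)$ is this tensor product of $W$-modules. On $V^\alpha$ define

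$$e_{sr}\mapsto-\frac{X_{rs}}r-M\,\delta_{rs}\mathbf 1_{r<0},\qquad C\mapsto-M .$$

By (6), the operators $-X_{rs}/r$ have the commutation relations of the matrix units $e_{sr}$. The constant shift contributes exactly $-M$ times the cocycle $\operatorname{tr}([J,A]B)$.

For large $|r|$, the image of $e_{r+k,r}$ is $-Y_{r,r+k}/r$. Hence the action extends to all matrices with finitely many nonzero diagonals. It makes $V^\alpha$ a quasifinite highest weight $\widehat{\mathfrak{gl}}_\alpha$-module with $e_{sr}^*=(s/r)e_{rs}$. This module is unitary, and therefore irreducible. Its pullback along $\hat\varphi_\alpha$ agrees with (9) in nonzero degrees, and so agrees on all of $W$. ∎

The factor $\mathcal F_z$ cannot be omitted. In any tensor product of pullbacks along the $\hat\varphi_\alpha$, the coefficient $X_{10}$ vanishes, whereas $\|X_{10}v\|^2=z$.

## References

[AFMO] H. Awata, M. Fukuma, Y. Matsuo, S. Odake, *Subalgebras of $W_{1+\infty}$ and their quasifinite representations*, J. Phys. A 28 (1995), 105–112; arXiv:hep-th/9406111.

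[BK] I. Bakas, E. Kiritsis, Nucl. Phys. B 343 (1990), 185–204; erratum, B 350 (1991), 512.

[CCLS] H. Chen, Y. Chen, Y. Liu, Y. Su, *Quasifinite modules for polynomial ideals of differential operators on the circle*, arXiv:2612.17095.

[EHW] T. Enright, R. Howe, N. Wallach, *A classification of unitary highest weight modules*, in Representation Theory of Reductive Groups, Birkhäuser, 1983, 97–143.

[GW] R. Goodman, N. Wallach, *Symmetry, Representations, and Invariants*, Springer, 2009.

[Ja] H. P. Jakobsen, *Hermitian symmetric spaces and their unitary highest weight modules*, J. Funct. Anal. 52 (1983), 385–412.

[KL] V. G. Kac, J. I. Liberati, *Quasifinite representations of $W_\infty$*, arXiv:math/9910172. Journal version: *Unitary quasi-finite representations of $W_\infty$*, Lett. Math. Phys. 53 (2000).

[KR1] V. G. Kac, A. Radul, *Quasifinite highest weight modules over the Lie algebra of differential operators on the circle*, Comm. Math. Phys. 157 (1993), 429–457.

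[KR2] V. G. Kac, A. Radul, *Representation theory of the vertex algebra $W_{1+\infty}$*, Transform. Groups 1 (1996), 41–70.

[KV] M. Kashiwara, M. Vergne, *On the Segal–Shale–Weil representations and harmonic polynomials*, Invent. Math. 44 (1978), 1–47.

[Od] S. Odake, *Unitary representations of $W$ infinity algebras*, Int. J. Mod. Phys. A 7 (1992), 6339–6355; arXiv:hep-th/9111058.

[Ol] G. I. Olshanskii, *Description of unitary representations with highest weight for the groups $U(p,q)^\sim$*, Funct. Anal. Appl. 14 (1980).

[PPST] P. Pandžić, A. Prlić, V. Souček, V. Tuček, *On the classification of unitary highest weight modules*, arXiv:2305.15892.

[Su] B. Sun, *On representations of real Jacobi groups*, arXiv:1004.5508.

[Wa] N. Wallach, *The analytic continuation of the discrete series I, II*, Trans. Amer. Math. Soc. 251 (1979).
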